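\documentclass{article}

\usepackage{amsmath, amssymb}

\newcommand{\p}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dn}{\overleftrightarrow{\frac{\p}{\p n}}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\kk}{{\bf k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}

\def\Journal#1#2#3#4{{#1} {\bf #2} (#3) #4}

\title{Factorisation of interacting propagators and radial evolution in anti-de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A free propagator can be cut along a surface into two free propagators. We extend this to every propagator with a gapped spectral representation, including those of interacting scalars in flat and AdS space, by a convergent sequence of local surface formulae. We find the optimal rate of convergence, and give a similar formula for higher correlators.
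\end{abstract}

\subsection*{General results}
Let $M$ be a complete, connected Riemannian spacetime of dimension $D+1$, with non-negative Laplacian $\nabla^2$. Choose a constant $\kappa$ such that $L=\nabla^2-\kappa\geq0$ on $L^2(M)$. We take $\kappa=0$ in flat space and $\kappa=D^2/4$ in AdS space of unit radius. The free propagator of squared mass $\nu^2-\kappa$ is $G_\nu=(L+\nu^2)^{-1}$, $\nu>0$.

Let $V$ be an open region with smooth boundary, outward normal $n$ and characteristic function $\chi$. For real smooth $u$, $v$ in the domain of $L$, Green's theorem reads\footnote{If $\p V$ is not compact, the integral means the limit with a compactly supported cutoff $\eta_R\to1$, $|\nabla\eta_R|\leq1/R$, inserted. The identity holds because $\nabla u,\nabla v\in L^2$. For the planar cuts used below the integral converges absolutely, by the trace theorem.}
\begin{equation}\label{green}
  \Omega(u,v):=\int\limits_{\p V}\!\ud y\,\,u\dn v=\langle u,\chi Lv\rangle-\langle Lu,\chi v\rangle,
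\end{equation}
with $\leftrightarrow\,=\,\leftarrow-\rightarrow$. If $a$ and $b$ are test functions supported outside and inside $V$ respectively, this gives
\begin{equation}\label{free}
  \Omega(G_\nu a,G_\nu b)=\langle a,G_\nu b\rangle,
\end{equation}
which is the factorisation property of Ilderton \cite{Ilderton}. It relies on both factors solving the same free field equation.

We consider instead a propagator with a spectral representation,
\begin{equation}\label{KL}
  W(q,z)=\int\!\ud\mu(\nu)\,G_\nu(q,z),\qquad q\neq z.
\end{equation}
Here $\mu$ is a positive measure on $[\nu_0,\infty)$, $\nu_0>0$, with $\int e^{-\epsilon\nu}\ud\mu<\infty$ for all $\epsilon>0$. In flat and AdS space this is the K\"all\'en--Lehmann form of the exact connected two-point function of an interacting scalar field \cite{KL} \cite{Dusedau}. In a general spacetime it is an assumption, which describes a generalised free field. Now $W$ need not obey any linear differential equation, and (\ref{free}) is spoiled by cross terms between different masses. We will cancel these using higher derivatives. For a real $N\times N$ matrix $c$ put
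\begin{equation}\label{Wc}
  W_c(q,z)=\sum_{i,j=0}^{N-1}c_{ij}\int\limits_{\p V}\!\ud y\,\,\big[(-L)^iW(q,y)\big]\dn\big[(-L)^jW(y,z)\big],
\end{equation}
where $z\in V$, $q\notin\overline V$ and $L$ acts on $y$. The free formula is the case $N=1$. The accuracy of (\ref{Wc}) is governed by the Christoffel function
\begin{equation}\label{chris}
  \lambda_N(\ell)=\inf\bigg\{\int\!\ud\mu\,\,p(\nu)^2e^{-\ell\nu}\,:\,p\text{ a real polynomial},\ \deg p\leq N,\ p(0)=1\bigg\}.
\end{equation}

Our main result is the following. \emph{Fix an integer $J>(D+9)/4$ and lengths $0<\ell<d$. For each $N>J$ the matrix $c$ given in (\ref{coeff}), which depends only on $N$, $\mu$, $J$, $\ell$ and $d$, satisfies
\begin{equation}\label{upper}
  |\langle a,(W-W_c)b\rangle|\leq C\,N^{4J+4}\,\lambda_{N-J}(\ell)\,\|a\|_-\|b\|_-
\end{equation}
for every $M$, every $V$, and all test functions $a$ outside and $b$ inside $V$ supported further than $d$ from $\p V$. Here $\|a\|_-=\|(1+L)^{2-J}a\|\leq\|a\|$, and $C$ depends only on $\nu_0$, $J$, $\ell$ and $d$.}

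Since $2(J-2)>(D+1)/2$, delta functions have locally bounded norm $\|\cdot\|_-$ by Sobolev embedding, so (\ref{upper}) is also a pointwise bound. We show in (\ref{lag}) that $\lambda_N$ always decays faster than any power of $N$. Take $d=2\ell=1/n$, and $N$ so large that the prefactor in (\ref{upper}) is below $1/n$. This gives one sequence of matrices $c^{(n)}$, fixed by $\mu$ and $D$, such that
\begin{equation}\label{factor}
  W(q,z)=\lim_{n\to\infty}W_{c^{(n)}}(q,z)
\end{equation}
in every spacetime, for every surface, and for all $z\in V$, $q\notin\overline V$. The next section shows that (\ref{upper}) is close to the best possible for every $\mu$.

The free composition law was derived from the sum over paths by Halliwell and Ortiz \cite{Halliwell}, and again in \cite{Ilderton}. Gluing formulae for free Green's functions and heat kernels are proved in \cite{KMW} \cite{MW}. Interacting theories have been glued perturbatively in two dimensions \cite{KMW}, and non-perturbatively for $P(\phi)_2$ \cite{Pickrell} \cite{Lin} and for $\phi^4_3$ on cylinders \cite{Barashkov}. Those results involve a functional integral over the field on the surface, whereas (\ref{factor}) is an ordinary surface integral which closes on the two-point function. For finitely many masses (\ref{Wc}) is essentially the conserved current of a higher derivative free theory \cite{Pais}. Related Markov properties of Gaussian fields, of finite and infinite order, are studied in \cite{Pitt} \cite{Levinson}. We know of no earlier form of (\ref{upper}) or (\ref{factor}) for a general spectrum.

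We now prove (\ref{upper}). The derivatives in (\ref{Wc}) supply the first $N$ even moments in $\nu$ of $G_\nu(q,y)$. We must recover the integral of a product of two such functions from their separate moments, and this is possible with great accuracy because they are analytic in a half plane.

Set $\delta=\nu_0/(2N+1)$. Let $H^2$ be the Hardy space of the half plane $\re s>\delta$, restricted to functions real on the real axis, with norm
\begin{equation*}
  \|F\|^2=\int\!\frac{\ud y}{2\pi}\,|F(\delta+iy)|^2.
\end{equation*}
Let $p$ be a polynomial of degree $n\leq N$ with $p(0)=1$ and all zeros in $[\nu_0,\infty)$, and put $P(s)=p(s)p(-s)$. Estimating factor by factor on the line $\re s=\delta$,
\begin{equation}\label{line}
  \bigg|\frac{p(-s)}{p(s)}\bigg|\leq\bigg(\frac{\nu_0+\delta}{\nu_0-\delta}\bigg)^N\leq e,\qquad |P(s)|\geq\bigg(1-\frac{\delta^2}{\nu_0^2}\bigg)^N\geq\frac89.
\end{equation}
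If $\Phi(s)/(s+\nu_0)^{2n}\in H^2$ then for $\nu\geq\nu_0$ we have Hermite's interpolation formula,
\begin{equation}\label{hermite}
  \Phi(\nu)=Q(\nu^2)+P(\nu)\,r_\Phi(\nu),\qquad r_\Phi(\nu)=\int\!\frac{\ud y}{2\pi}\,\frac{\Phi(s)}{P(s)}\,\frac{2s}{\nu^2-s^2}\bigg|_{s=\delta+iy},
\end{equation}
where $Q$ is a polynomial of degree less than $n$. To see this, close the contour to the right. The pole at $s=\nu$ gives $\Phi(\nu)/P(\nu)$, and a zero $x$ of $p$ gives inverse powers of $\nu^2-x^2$ up to its multiplicity. The squared norm of $2s/(\nu^2-s^2)$ on the line is $\nu/(\nu^2-\delta^2)$, so
\begin{equation}\label{rem}
  |r_\Phi(\nu)|\leq\beta\,\|\Phi/P\|,\qquad\beta^2=\frac{9}{8\nu_0}.
\end{equation}

Let $\sigma$ be a positive measure on $[\nu_0,\infty)$ with finite moments, and suppose $F\in H^2$ obeys $\int F\nu^{2j}\ud\sigma=0$ for $j<n$. Write $I=\int|FP|\ud\sigma$, and apply (\ref{hermite}) to $\Phi(s)=F(s)p(-s)^2$. The polynomial $Q$ drops out on integrating against $F$, so by (\ref{line}) and (\ref{rem})
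\begin{equation*}
  \int\!\ud\sigma\,F^2p(-\nu)^2=\int\!\ud\sigma\,FP\,r_\Phi\leq e\beta\|F\|\,I.
\end{equation*}
By the Schwarz inequality $I^2$ is at most the left hand side times $\int p^2\ud\sigma$. Hence $I\leq e\beta\|F\|\int p^2\ud\sigma$. Applying (\ref{hermite}) once more, now to an arbitrary $F'\in H^2$, we obtain the key estimate
\begin{equation}\label{key}
  \bigg|\int\!\ud\sigma\,FF'\bigg|\leq\frac98\beta\|F'\|\,I\leq\frac{4}{\nu_0}\|F\|\,\|F'\|\int\!\ud\sigma\,p^2.
\end{equation}
The restriction on the zeros of $p$ costs nothing. Any competitor in (\ref{chris}) is a product of factors $1-\nu\xi=\nu(1/\nu-\xi)$. Moving $\xi$ to the nearest point of $[0,1/\nu_0]$ does not increase the modulus of this factor for $\nu\geq\nu_0$.

The coefficients are defined by orthogonal projection, as is usual in optimal recovery \cite{Rivlin}. Put $\ell_1=(\ell+d)/2$ and $\omega(s)=s^{2J}e^{-\ell_1s}$. Let $\HH$ be the space of functions $f=\omega F$, $F\in H^2$, with $\|f\|_\HH=\|F\|$. Since $H^2$ has reproducing kernel $1/(s+\nu-2\delta)$, the moments are bounded functionals on $\HH$,
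\begin{equation*}
  m_j(f):=\int\!\ud\mu\,\nu^{2j}f=\langle e_j,f\rangle_\HH,\qquad e_j(s)=\omega(s)\int\!\ud\mu(\nu)\,\frac{\nu^{2j}\omega(\nu)}{s+\nu-2\delta}.
\end{equation*}
For $i,j<N$ define
\begin{equation}\label{coeff}
  c=\Gamma^{-1}\Lambda\,\Gamma^{-1},\qquad\Gamma_{ij}=m_i(e_j),\qquad\Lambda_{ij}=\int\!\ud\mu\,e_ie_j,
\end{equation}
using the pseudo-inverse if $\Gamma$ is singular. If $\Pi$ is the orthogonal projection onto the span of $e_0,\ldots,e_{N-1}$, then $\sum c_{ij}m_i(f)m_j(g)=\int(\Pi f)(\Pi g)\ud\mu$. Therefore
\begin{equation}\label{split}
  \int\!\ud\mu\,fg-\sum c_{ij}m_i(f)m_j(g)=\int\!\ud\mu\,(f-\Pi f)\,g+\int\!\ud\mu\,(\Pi f)(g-\Pi g).
\end{equation}
Write $f-\Pi f=\omega F$ and $\ud\sigma=\nu^{4J}e^{-\ell_1\nu}\ud\mu$. For $j<N-J$ we have $\int F\nu^{2j}\ud\sigma=m_{j+J}(f-\Pi f)=0$. The first term on the right of (\ref{split}) is $\int FF'\ud\sigma$ with $F'=e^{-\ell_1s}g/\omega$, and $\|F'\|\leq\|g\|_\HH$. So (\ref{key}) applies to it, and likewise to the second term. As $\nu^{4J}e^{-\ell_1\nu}\leq Ce^{-\ell\nu}$, we find
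\begin{equation}\label{scalar}
  \bigg|\int\!\ud\mu\,fg-\sum c_{ij}m_i(f)m_j(g)\bigg|\leq C\lambda_{N-J}(\ell)\,\|f\|_\HH\|g\|_\HH.
\end{equation}
Expanding in an orthonormal basis shows that (\ref{scalar}) also holds for functions with values in $L^2(M)$, products being replaced by inner products.

It remains to bring the free propagators into $\HH$, which we do with the wave equation. The operator $S(t)=\sin(t\sqrt L)/\sqrt L$ has norm at most $t$, and enlarges supports by at most a distance $t$ \cite{CGT}. Take a smooth function $0\leq\vartheta\leq1$ which is $0$ for $t\leq\ell_1$ and $1$ for $t\geq d$, and compare
\begin{equation*}
  G_\nu=\int_0^\infty\!\ud t\,e^{-\nu t}S(t),\qquad R_s:=\int_0^\infty\!\ud t\,\vartheta(t)e^{-st}S(t).
\end{equation*}
Their difference at $s=\nu$ has range at most $d$. Thus $u_\nu=R_\nu a$ and $v_\nu=R_\nu b$ agree with $G_\nu a$ and $G_\nu b$ in a fixed neighbourhood of $\p V$. Using $LS=-\p_t^2S$ and integrating by parts, we have for every $n$ and $\re s>0$
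\begin{equation}\label{Rbound}
  \|(1+L)^nR_s\|\leq C_n(1+|s|)^{2n}\big(1+(\re s)^{-2}\big)e^{-\ell_1\re s},
\end{equation}
with $C_n$ independent of $M$. This shows that $W$ and $W_c$ are smooth where defined, and justifies differentiating under the $\mu$ integral. Near $\p V$ we therefore have $(-L)^iWa=m_i(u)$ and $(-L)^jWb=m_j(v)$, and (\ref{green}) and (\ref{free}) give
\begin{equation*}\begin{split}
  \langle a,W_cb\rangle&=\sum c_{ij}\Big[\langle m_i(u),m_j(\chi Lv)\rangle-\langle m_i(Lu),m_j(\chi v)\rangle\Big],\\
  \langle a,Wb\rangle&=\int\!\ud\mu\,\Big[\langle u_\nu,\chi Lv_\nu\rangle-\langle Lu_\nu,\chi v_\nu\rangle\Big].
\end{split}\end{equation*}
By (\ref{Rbound}) with $n=J-1$, on $\re s\geq\delta$,
\begin{equation*}
  \frac{\|(1+L)R_sa\|}{|\omega(s)|}\leq C\,\frac{(1+1/\delta)^{2J+2}}{(1+|s|)^2}\,\|a\|_-.
\end{equation*}
So $u$ and $Lu$ have $\HH$ norm at most $CN^{2J+2}\|a\|_-$, and similarly for $\chi v$ and $\chi Lv$. Two applications of (\ref{scalar}) complete the proof of (\ref{upper}).

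The definition (\ref{coeff}) makes sense for all $N\geq1$. If $\mu$ is supported on at most $N$ points, a function with $N$ vanishing moments vanishes on the support, so (\ref{split}) is zero and $W_c=W$ exactly. A single mass of weight $Z$ gives $c_{00}=1/Z$ at $N=1$, and we recover (\ref{free}).

\subsection*{Optimality}
Flat and AdS space may be treated together by writing
\begin{equation*}
  \ud s^2=\ud t^2+e^{-2\varepsilon t}\ud\x^2,\qquad\varepsilon=0\text{ or }1.
\end{equation*}
We call $V=\{t<0\}$ the planar cut. Let $\EE(c)$ be the supremum of $|\langle a,(W-W_c)b\rangle|$ over test functions of unit $L^2$ norm, supported in $t>d$ and $t<-d$ respectively. We will show that \emph{for each $\mu$, $d$ and $\ell>d$ there is $\gamma>0$ such that, for all $N$ and every real $N\times N$ matrix $c$,}
\begin{equation}\label{lower}
  \EE(c)\geq\gamma\,N^{-2}\lambda_N(\ell).
\end{equation}
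This matches (\ref{upper}) up to a power of $N$, a fixed shift of $N$ and an arbitrarily small change of $\ell$. We may assume that the support of $\mu$ has more than $N$ points, since otherwise $\lambda_N=0$.

Remove a factor $e^{\varepsilon Dt/2}$ from all functions and Fourier transform in $\x$. Then $L$ becomes $-\p_t^2+\kk^2e^{2\varepsilon t}$ on $L^2(\ud t)$, and $\Omega$ becomes the ordinary Wronskian at $t=0$. As $\kk\to0$ the kernel of $G_\nu$ increases to $e^{-\nu|t-t'|}/2\nu$. By the differential equation its derivative at $t=0$ converges too, with a bound $Ce^{-\nu d/2}$ for $|t'|>d$ and $|\kk|\leq1$. Taking test functions concentrated near $\kk=0$, dominated convergence shows that $\EE(c)$ bounds the error at zero momentum.

To write this error down, let $F$ and $F'$ be the Laplace transforms of the profiles $a(d+t)$ and $b(-d-t)$, $t>0$, and put $\ud\rho=e^{-d\nu}\ud\mu/2\nu$. The error is
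\begin{equation}\label{E0}\begin{split}
  E(F,F')=\int\!\ud\rho\,e^{-d\nu}FF'-\sum c_{ij}\iint\!\ud\rho(\nu)\ud\rho(\nu')\,\nu^{2i}\nu'^{2j}(\nu+\nu')F(\nu)F'(\nu').
\end{split}\end{equation}
By density, $|E(F,F')|\leq\EE(c)$ for all unit vectors $F$, $F'$ in the Hardy space of $\re s>0$.

Following the use of Blaschke products as extremal functions in \cite{Fisher}, we look for one which the derivatives in (\ref{Wc}) cannot detect. Given $\xi\in[0,1/\nu_0]^N$, consider the $N$th orthogonal polynomial in the variable $\nu^2$ for the measure $\ud\rho/\prod_j(1+\xi_j\nu)^2$. It has simple zeros $x_1^2<\ldots<x_N^2$, with $x_j>\nu_0$, which depend continuously on $\xi$. By Brouwer's theorem the map $\xi\mapsto(1/x_j)$ has a fixed point. With $p(s)=\prod_j(1-s/x_j)$ and $P$ as before, orthogonality then says
\begin{equation}\label{blaschke}
  \int\!\ud\rho\,B\,\nu^{2j}=0\quad(j<N),\qquad B(s):=\frac{P(s)}{p(-s)^2}=\prod_{j=1}^N\frac{x_j-s}{x_j+s}.
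\end{equation}
The smallest zero $x_1^2$ is at most the mean of $\nu^2$ in the orthogonality measure. The weight $1/p(-\nu)^2$ is decreasing, so this is at most the mean of $\nu^2$ in $\rho$. Hence $x_1$ is bounded independently of $N$.

The Takenaka--Malmquist functions $\psi_j$ are unit vectors in the Hardy space, as are $B\psi_j$, and they obey a telescoping identity,
\begin{equation*}
  \psi_j(s)=\frac{\sqrt{2x_j}}{x_j+s}\prod_{i<j}\frac{x_i-s}{x_i+s},\qquad\sum_{j=1}^N\psi_j(\nu)\psi_j(\nu')=\frac{1-B(\nu)B(\nu')}{\nu+\nu'}.
\end{equation*}
Sum $E(B\psi_j,\psi_j)$ over $j$. In the double integral of (\ref{E0}) the factor $\nu+\nu'$ cancels, leaving $B(\nu)-B(\nu)^2B(\nu')$. Both terms integrate to zero by (\ref{blaschke}), so $c$ drops out and
\begin{equation}\label{BB}
  N\EE(c)\geq\int\!\ud\rho\,(B-B^3)\frac{e^{-d\nu}}{2\nu}.
\end{equation}

The integrand oscillates, but the integral can be bounded below by that of a positive function. Let $Y=\sum Y_j$ be a sum of independent exponential random variables with rates $x_j$, and let $Y'$ be an independent copy. Then $\mathbb{E}\,e^{-sY}=1/p(-s)$ and $\mathbb{E}\,e^{-iy(Y-Y')}=1/P(iy)$. Apply (\ref{hermite}) to $\Phi=e^{-ds}/2s$ and move the contour to the imaginary axis,
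\begin{equation*}
  r_\Phi(\nu)=\int\!\frac{\ud y}{2\pi}\,\frac{e^{-idy}}{P(iy)(\nu^2+y^2)}=\frac{1}{2\nu}\,\mathbb{E}\,e^{-\nu|d+Y-Y'|}.
\end{equation*}
By (\ref{blaschke}) and $BP=p^2$ the first term of (\ref{BB}) equals $\int p^2r_\Phi\,\ud\rho$. In the second we use $B^3\leq B^2=p^2\,\mathbb{E}\,e^{-\nu(Y+Y')}$. Hence
\begin{equation}\label{prob}
  N\EE(c)\geq\int\!\ud\rho\,\frac{p^2}{2\nu}\,\mathbb{E}\Big[e^{-\nu|d+Y-Y'|}-e^{-\nu(d+Y+Y')}\Big].
\end{equation}
The bracket is non-negative, and is at least $(1-e^{-2\nu_0d})/e$ on the event $0\leq Y'-Y-d\leq1/\nu$.

To estimate the probability of this event, note that $Y-Y_1$ has mean at most $N/\nu_0$, so it lies in $[0,2N/\nu_0]$ with probability at least $1/2$. Divide this range into $2N$ equal intervals. By the Schwarz inequality $Y-Y_1$ and $Y'-Y_1'$ fall in the same one with probability at least $1/(8N)$. When they do, we need the independent variable $Y_1'-Y_1$ to lie in a given interval of length $1/\nu$ within $|t|\leq d+2/\nu_0$. Its density $x_1e^{-x_1|t|}/2$ is bounded below there, uniformly in $N$. The event thus has probability at least a constant times $1/(N\nu)$, and (\ref{prob}) gives
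\begin{equation*}
  \EE(c)\geq\gamma'N^{-2}\int\!\ud\mu\,p^2\,\nu^{-3}e^{-d\nu}\geq\gamma N^{-2}\lambda_N(\ell).
\end{equation*}
This proves (\ref{lower}). In particular, for the planar cut an exact formula of order $N$ exists if and only if there are at most $N$ masses.

\subsection*{Higher correlators}
If we ask only for convergence, analyticity in $\nu$ is not needed. Fix $\ell>0$ and replace $\HH$ by $\HH'=L^2(e^{2\ell\nu}\ud\mu)$. Now $e_j=\nu^{2j}e^{-2\ell\nu}$, and (\ref{coeff}) becomes
\begin{equation*}
  c'=\Gamma^{-1}\Lambda\,\Gamma^{-1},\qquad\Gamma_{ij}=\int\!\ud\mu\,\nu^{2i+2j}e^{-2\ell\nu},\qquad\Lambda_{ij}=\int\!\ud\mu\,\nu^{2i+2j}e^{-4\ell\nu}.
\end{equation*}
An element $f$ of $\HH'$ is determined by its moments, since they fix the Taylor series of $\int f\cos(\nu\tau)\ud\mu$, which is analytic for $|\mathrm{Im}\,\tau|<\ell$. So $\Pi\to1$ strongly and (\ref{split}) tends to zero, also for functions with values in a Hilbert space.

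Let $\p V$ be compact, and let $u_\nu$, $v_\nu$ be measurable families annihilated by $L+\nu^2$ in a fixed neighbourhood of it. Suppose that their $L^2$ norms there, multiplied by $(1+\nu)^2$, belong to $\HH'$. By elliptic regularity and the trace theorem, so do the $L^2(\p V)$ norms of their values and normal derivatives. With $u=\int u_\nu\ud\mu$ and $v=\int v_\nu\ud\mu$ it follows that
\begin{equation}\label{diag}
  \lim_{N\to\infty}\sum c'_{ij}\,\Omega\big((-L)^iu,(-L)^jv\big)=\int\!\ud\mu\,\Omega(u_\nu,v_\nu).
\end{equation}
By (\ref{Rbound}) we may take $u_\nu=G_\nu(q,\cdot)$ whenever $q$ is further than $\ell$ from $\p V$. This remains true for $\mu$ on $(0,\infty)$ if $L$ itself has a positive Green's function $G_0$, since $0<G_\nu\leq G_0$. So in that case $W_{c'}\to W$ even without a gap, for $q$ and $z$ further than $\ell$ from $\p V$. This covers conformal two-point functions in flat space with $D\geq2$.

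We return to gapped $\mu$, and let $M$ be flat or AdS space. Let $\phi$ have zero mean and propagator $W$. Let $X$ be any real observable supported in a compact convex set $K$, for instance a product of fields, and put $\Psi(y)=\langle\phi(y)X\rangle$. We assume only that, for each open geodesic half space $U$ whose closure misses $K$,
\begin{equation}\label{RP}
  \langle a,\Psi\rangle^2\leq C_U\langle\theta a,Wa\rangle,\qquad a\in C_c^\infty(U),
\end{equation}
where $\theta$ is the reflection in $\p U$. In a reflection positive theory this is the Schwarz inequality, with $C_U=\langle(\theta X)X\rangle$. \emph{If $V\supset K$ is bounded, $q\notin V$, and both $K$ and $q$ are further than $\ell$ from $\p V$, then}
\begin{equation}\label{npoint}
  \langle\phi(q)X\rangle=\lim_{N\to\infty}\sum_{i,j<N}c'_{ij}\int\limits_{\p V}\!\ud y\,\,\big[(-L)^iW(q,y)\big]\dn\big[(-L)^j\langle\phi(y)X\rangle\big].
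\end{equation}

To prove this we decompose $\Psi$ by mass. The operator $T_\nu=\chi_U\theta G_\nu\chi_U$ on $L^2(U)$ is positive, by the argument of \cite{Jaffe}: with $u=G_\nu a$, (\ref{free}) gives
\begin{equation*}
  \langle\theta a,G_\nu a\rangle=2\int_{M\setminus U}\big(|\nabla u|^2+(\nu^2-\kappa)u^2\big),
\end{equation*}
which is the quadratic form of $L+\nu^2$ on the even extension of $u|_{M\setminus U}$. The right hand side of (\ref{RP}) is therefore $C_U\int\|T_\nu^{1/2}a\|^2\ud\mu$, and the Riesz theorem gives, in $U$,
\begin{equation*}
  \Psi=\int\!\ud\mu\,v_\nu,\qquad v_\nu=T_\nu^{1/2}\xi_\nu,\qquad\int\!\ud\mu\,\|\xi_\nu\|^2\leq C_U.
\end{equation*}
Since $T_\nu$, and hence $T_\nu^{1/2}$, annihilates $(L+\nu^2)C_c^\infty(U)$, we have $(L+\nu^2)v_\nu=0$ in $U$. Choose $\ell<\ell_2<\mathrm{dist}(K,\p V)$ and let $U'$ be the part of $U$ further than $\ell_2$ from $\p U$. By finite propagation speed
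\begin{equation*}
  \|\chi_{U'}T_\nu^{1/2}\|^2=\|\chi_{U'}\theta G_\nu\chi_{U'}\|\leq\int_{2\ell_2}^\infty\!\ud t\,te^{-\nu t},
\end{equation*}
so that $\|v_\nu\|_{L^2(U')}\leq Ce^{-\ell_2\nu}\|\xi_\nu\|$.

Every point outside $V$ lies in some $U'$: take $\p U$ perpendicular to the shortest geodesic from the point to the convex set $K$, and close to $K$. Every point of the sphere at infinity also has a neighbourhood inside some $U'$. By compactness, finitely many $U'$ cover $M\setminus V$. For $a$ supported in an overlap, the two versions of $\langle a,v_\nu\rangle$ lie in $\HH'$ and have the same moments $\langle(-L)^ja,\Psi\rangle$. They therefore agree for almost all $\nu$. Using a countable dense set of $a$, the $v_\nu$ patch into square integrable solutions on a neighbourhood of $M\setminus V$, to which (\ref{diag}) applies. Cutting $v_\nu$ off smoothly inside $V$ turns it into $G_\nu b$ with $b\in C_c^\infty(V)$, so (\ref{free}) gives $\Omega(G_\nu(q,\cdot),v_\nu)=v_\nu(q)$. By the elliptic estimates $\int v_\nu\ud\mu$ converges locally uniformly with all derivatives. The right hand side of (\ref{diag}) is thus $\Psi(q)$, which proves (\ref{npoint}). We claim no rate of convergence in this case.

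\subsection*{Example - flat space}
Here $\nu$ is the mass. Let $\nu_*$ be the lowest accumulation point of the support of $\mu$, in practice the multiparticle threshold, with $\nu_*=\infty$ if there is none. The Laguerre polynomials $\mathsf{L}_n$ are orthonormal for $e^{-x}\ud x$ on $x>0$, where they obey \cite{Szego}
\begin{equation*}
  |\mathsf{L}_n(x)|\leq e^{x/2},\qquad\log\mathsf{L}_n(-x)=2\sqrt{nx}+O(\log n)\quad(x\text{ fixed}).
\end{equation*}
Take $0<v<\nu_*$ and $0<\ell'<\ell$. Only finitely many masses $\nu_1,\ldots,\nu_n$ lie below $v$. Inserting
\begin{equation*}
  p(\nu)=\frac{\mathsf{L}_{N-n}(\ell'(\nu-v))}{\mathsf{L}_{N-n}(-\ell'v)}\prod_{i=1}^n\Big(1-\frac{\nu}{\nu_i}\Big)
\end{equation*}
into (\ref{chris}) gives $\lambda_N(\ell)\leq C\,\mathsf{L}_{N-n}(-\ell'v)^{-2}$. Letting $v\to\nu_*$ and $\ell'\to\ell$ we have, for every $\mu$,
\begin{equation}\label{lag}
  \limsup_{N\to\infty}\frac{\log\lambda_N(\ell)}{\sqrt N}\leq-4\sqrt{\ell\nu_*}.
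\end{equation}

Suppose now that the continuum is not exponentially suppressed: for all $v>\nu_*$ and $\eta>0$, the measure $\mu$ dominates a positive multiple of $e^{-\eta\nu}\ud\nu$ on $[v,\infty)$. This holds for example for the square of a free field of mass $m$, where $\ud\mu\propto(\nu^2-4m^2)^{D/2-1}\ud\nu$. Expanding $p$ in the polynomials $\mathsf{L}_n((\ell+\eta)(\nu-v))$ and using the Schwarz inequality, we find
\begin{equation*}
  \lambda_N(\ell)^{-1}\leq C\sum_{n\leq N}\mathsf{L}_n\big(-(\ell+\eta)v\big)^2,
\end{equation*}
so (\ref{lag}) becomes a limit and an equality. By (\ref{upper}) and (\ref{lower}) the least error $\EE_N=\inf_c\EE(c)$ at order $N$ is then
\begin{equation}\label{flatrate}
  \EE_N=\exp\Big(-\big(4+o(1)\big)\sqrt{Nd\,\nu_*}\Big).
\end{equation}
The rate depends only on the threshold and the distance from the cut. Stable particles below threshold do not affect it.

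\subsection*{Example - AdS space}
The application made in \cite{Ilderton} was to the radial evolution of a free field in AdS space, and the relation to the scaling of boundary operators was raised there as a question. A free field has a single boundary primary. An interacting field has a boundary operator expansion, generically with infinitely many primaries (see \cite{Levine} for a recent account). Our results give its radial factorisation, and express the number of derivatives required in terms of their dimensions.

Put $r=e^t$, so that $\ud s^2=(\ud r^2+\ud\x^2)/r^2$. Let the primaries in the expansion have distinct dimensions $\Delta_n>D/2$ with no finite accumulation point. Then (\ref{KL}) is a sum with weights $\mu_n>0$ at $\nu_n=\Delta_n-D/2$, and $-L$ acts on each term as the shifted conformal Casimir $\nu_n^2$. Using the Bessel function form of $G_\nu$ \cite{Muck}, for $r_2>r_1$ the function $W^{(j)}=(-L)^jW$ is
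\begin{equation*}
  W^{(j)}=\sum_n\mu_n\nu_n^{2j}\int\!\frac{\ud^D\kk}{(2\pi)^D}\,(r_1r_2)^{D/2}e^{-i\kk.(\x_2-\x_1)}K_{\nu_n}(|\kk|r_2)I_{\nu_n}(|\kk|r_1).
\end{equation*}
With the coefficients (\ref{coeff}), our general result becomes
\begin{equation}\label{AdS}\begin{split}
  W(r_2,\x_2;r_1,\x_1)=\lim_{N\to\infty}\sum_{i,j<N}c_{ij}\int\!\frac{\ud^D\y}{r^{D-1}}\,W^{(i)}(r_2,\x_2;r,\y)\overleftrightarrow{\frac{\p}{\p r}}W^{(j)}(r,\y;r_1,\x_1),
\end{split}\end{equation}
uniformly for $r_2>e^dr$ and $r_1<e^{-d}r$. The coefficients are independent of $r$, so each approximant is covariant under boundary dilatations.

With $N$ dimensions present the formula is exact at order $N$. With infinitely many, no translation invariant formula containing finitely many derivatives at $r$ can be exact, whether or not it has the form (\ref{Wc}). Indeed at $\kk=0$ such a formula has finite rank as a kernel in $r_1$ and $r_2$, while $\sum_n\mu_n(r_1/r_2)^{\nu_n}/2\nu_n$ has infinite rank. Convergence is nevertheless faster than in flat space. Since $\nu_*=\infty$, (\ref{lag}) shows that the error is $O(e^{-A\sqrt N})$ for every $A$.

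The rate can be found exactly for an evenly spaced tower, $\nu_n=\nu_0+hn$ with $\mu_n=e^{o(n)}$. Put $w=e^{-h\ell}$ and define the Meixner polynomials by
\begin{equation*}
  \sum_n\mathsf{M}_n(x)\,\zeta^n=(1-\zeta/w)^x(1-\zeta)^{-x-1}.
\end{equation*}
The product of two generating functions, summed against $w^x$ over $x=0,1,\ldots$, is $1/[(1-w)(1-\zeta\zeta'/w)]$. So the $\mathsf{M}_n$ are orthogonal for this weight, with squared norms $w^{-n}/(1-w)$. The point $\nu=0$ is $x_0=-\nu_0/h<0$, where the singularity at $\zeta=w$ gives $\mathsf{M}_n(x_0)\sim Cn^{-x_0-1}w^{-n}$ with $C>0$. For constant $\mu_n$ it follows that
\begin{equation*}
  \lambda_N(\ell)^{-1}\propto\sum_{n\leq N}w^n\mathsf{M}_n(x_0)^2=e^{h\ell N+O(\log N)}.
\end{equation*}
Weights $\mu_n=e^{o(n)}$ are absorbed by an arbitrarily small change of $\ell$. From (\ref{upper}) and (\ref{lower}) we conclude that
\begin{equation}\label{tower}
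  \EE_N=\exp\big(-(1+o(1))\,hdN\big).
\end{equation}

As an illustration, in AdS$_3$ we have $G_\nu=e^{-\nu\tau}/(4\pi\sinh\tau)$ at geodesic distance $\tau$. The square of a free field then has propagator
\begin{equation*}
  2G_\nu^2=\frac1\pi\sum_{n\geq0}G_{2\nu+1+2n},
\end{equation*}
which is the tower of double trace operators, with $h=2$. Cutting at $r=\sqrt{r_1r_2}$, the error at order $N$ can be made at most $(r_1/r_2)^{N+o(N)}$. Each further Laplacian on the two sides of the cut thus gains one power of the ratio of the two boundary scales, and by (\ref{tower}) no choice of coefficients in (\ref{Wc}) improves this rate in operator norm.

\begin{thebibliography}{99}
\bibitem{Ilderton} A.~Ilderton, ``Radial evolution in anti-de Sitter spacetime'', hep-th/0501218

\bibitem{KL} G.~K\"all\'en, \Journal{Helv.Phys.Acta}{25}{1952}{417}; H.~Lehmann, \Journal{Nuovo Cim.}{11}{1954}{342}

\bibitem{Dusedau} D.W.~D\"usedau and D.Z.~Freedman, ``Lehmann spectral representation for anti-de Sitter quantum field theory'', \Journal{Phys.Rev.}{D33}{1986}{389}

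\bibitem{Halliwell} J.J.~Halliwell and M.E.~Ortiz, ``Sum-over-histories origin of the composition laws of relativistic quantum mechanics and quantum cosmology'', \Journal{Phys.Rev.}{D48}{1993}{748}, gr-qc/9211004

\bibitem{KMW} S.~Kandel, P.~Mnev and K.~Wernli, ``Two-dimensional perturbative scalar QFT and Atiyah-Segal gluing'', arXiv:1912.11202

\bibitem{MW} P.~Mnev and K.~Wernli, ``Gluing formulae for heat kernels'', arXiv:2404.00156

\bibitem{Pickrell} D.~Pickrell, ``$P(\phi)_2$ quantum field theories and Segal's axioms'', math-ph/0702077

\bibitem{Lin} J.~Lin, ``The Bayes principle and Segal axioms for $P(\phi)_2$, with application to periodic covers'', arXiv:2403.12804

\bibitem{Barashkov} N.~Barashkov and T.S.~Gunaratnam, ``The Markov property for $\varphi^4_3$ on the cylinder'', arXiv:2506.21466

\bibitem{Pais} A.~Pais and G.E.~Uhlenbeck, ``On field theories with non-localized action'', \Journal{Phys.Rev.}{79}{1950}{145}

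\bibitem{Pitt} L.D.~Pitt, ``A Markov property for Gaussian processes with a multidimensional parameter'', \Journal{Arch.Rational Mech.Anal.}{43}{1971}{367}

\bibitem{Levinson} N.~Levinson and H.P.~McKean, ``Weighted trigonometrical approximation on $R^1$ with application to the germ field of a stationary Gaussian noise'', \Journal{Acta Math.}{112}{1964}{99}

\bibitem{Rivlin} C.A.~Micchelli and T.J.~Rivlin, ``Lectures on optimal recovery'', \Journal{Lecture Notes in Math.}{1129}{1985}{21}

\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, ``Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds'', \Journal{J.Diff.Geom.}{17}{1982}{15}

\bibitem{Fisher} S.D.~Fisher and C.A.~Micchelli, ``The $n$-width of sets of analytic functions'', \Journal{Duke Math.J.}{47}{1980}{789}

\bibitem{Jaffe} A.~Jaffe and G.~Ritter, ``Reflection positivity and monotonicity'', arXiv:0705.0712

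\bibitem{Szego} G.~Szeg\H{o}, ``Orthogonal polynomials'', 4th edition, American Mathematical Society (1975), sections 7.21 and 8.22

\bibitem{Levine} N.~Levine and M.F.~Paulos, ``Bootstrapping bulk locality. Part I: Sum rules for AdS form factors'', arXiv:2305.07078

\bibitem{Muck} W.~M\"uck and K.S.~Viswanathan, ``Conformal field theory correlators from classical scalar field theory on anti-de Sitter space'', \Journal{Phys.Rev.}{D58}{1998}{041901}
\end{thebibliography}
\end{document}
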